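# Convergence of the Real-Time and Imaginary-Time Quantum Hierarchical Fokker–Planck Equations for Anharmonic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle coupled through its position to a harmonic bath with a Drude spectral distribution. The quantum hierarchical Fokker–Planck (QHFP) equations for this model are regarded as numerically exact, but the available error bounds for hierarchical methods require a bounded coupling operator. We prove that a truncated hierarchy in imaginary and real time converges in trace norm to the exact reduced density operator, starting from the correlated thermal state. The result holds for every confining polynomial potential of degree $2d\ge4$ and for a class of analytic potentials growing faster than $q^4$. The coupling strength, the nonzero temperature, the time interval, and the external force are arbitrary. For polynomial potentials, the error due to truncation at depth $N$ is $O(\kappa^N/(N!)^{(d-1)/(d+1)})$, where $\kappa$ does not depend on the number of Matsubara terms. Correlation and response functions converge at the same rate. With a compressed bath expansion, $\epsilon^{-(d+1)/(d-1)-o(1)}$ hierarchy members give accuracy $\epsilon$ at a fixed time. For a wider class of continuous confining potentials, we show that the imaginary-time equations give monotone bounds on the free energy. We also show that convergence is not automatic: for a free particle, the conventional high-temperature QHFP equations can diverge exponentially with $N$ while reproducing the first $N$ moments exactly.

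## I. INTRODUCTION

The Brownian model, in which a particle is coupled linearly to a bath of oscillators, is the standard setting for dissipative tunneling, reaction rates, and vibrational spectra [1–3]. For anharmonic potentials it has no closed solution. The hierarchical equations of motion (HEOM) replace the memory of the bath by an infinite set of auxiliary density operators [4,5], and in the Wigner representation they become the QHFP equations [6].

Extending his treatment of discrete systems [7], Tanimura derived real-time and imaginary-time QHFP equations from the correlated thermal state of the particle and bath [8]. He concluded that they reach any desired accuracy, for any potential, as the hierarchy is enlarged. The evidence was a numerical comparison with the exact solution for a harmonic oscillator. No error estimate was given.

It has since been found that truncated hierarchies can be unstable [9,10]. Changes of representation improve their behavior [11,12], and for physical bath correlation functions the untruncated HEOM are equivalent to a pseudomode Lindblad equation [13]. These developments do not bound the truncation error for a Brownian particle.

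Rigorous results are available for bounded coupling operators. The effect of an error in the bath correlation function was bounded in Refs. [14–16], and the truncation of bath modes and occupations in Refs. [17,18]. For finite-dimensional systems, Vadimov proved that the spectra of suitably terminated HEOM converge [19]. These estimates contain the norm of the coupling operator, which is infinite in the Brownian model. An error analysis of the bath expansion for this model was therefore made under the assumption that the particle stays in a finite interval [20]. Expansions in a weak anharmonicity can be controlled uniformly in time, but they do not reach double wells [21]. To our knowledge, no convergence theorem has been given for a hierarchy with position coupling and an anharmonic potential on the whole line.

In this paper we give such a theorem, with an explicit rate. As in Refs. [14–16], we compare expansions in the bath correlation function term by term. The new ingredient is a bound on a product of $n$ position operators at arbitrary real and imaginary times. The product grows at most as $C^n(n!)^\eta$, and sufficient anharmonicity gives $\eta<1/2$. This is enough to offset the number of Gaussian pairings at every coupling strength.

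In Sec. II we define the model and its expansion for correlated initial conditions. In Secs. III and IV we give the real-time and imaginary-time equations and their truncation. In Sec. V we present the convergence theorems and the counterexample. Section VI contains concluding remarks, and the longer derivations are placed in the appendices. All results are analytical.

## II. REDUCED DYNAMICS FROM CORRELATED INITIAL CONDITIONS

We set $\hbar$ and all masses equal to one and write

$$
H_{tot}(t)=H+H_B-q\,[X+f(t)],\qquad H=\frac{p^2}{2}+V(q),\qquad V(q)=U(q)+\frac{\zeta\gamma}{2}q^2 . \tag{1}
$$

Here $H_B$ describes oscillators with coordinates $x_j$ and frequencies $\omega_j$, and $X=\sum_j\alpha_jx_j$. The potential $V$ includes the counter-term, and we fix the zero of energy so that $V\ge0$. The external force $f$ is real and piecewise $C^1$, and it acts for $t>0$. The spectral distribution $\sum_j(\alpha_j^2/2\omega_j)\delta(\omega-\omega_j)$ is taken to approach

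$$
J(\omega)=\frac{\zeta}{\pi}\frac{\gamma^2\omega}{\gamma^2+\omega^2}. \tag{2}
$$

Let $\mathcal U(t)$ be the total propagator and $Z_B$ the partition function of the bath. We wish to calculate

$$
\rho(t)=Z_B^{-1}\,\mathrm{tr}_B\!\left[\mathcal U(t)\,e^{-\beta(H+H_B-qX)}\,\mathcal U^\dagger(t)\right]. \tag{3}
$$

Its trace is the reduced partition function $Z_A$.

Read from right to left, the three propagators in Eq. (3) follow the contour $\Gamma:\ t\to0\to-i\beta\to t-i\beta$. We write $z'\prec z$ when $z'$ comes first on $\Gamma$. We set $f(z)=f(\mathrm{Re}\,z)$ on the horizontal parts and $f(z)=0$ on the vertical part. The bath correlation function is

$$
L(z)=\int_{-\infty}^{\infty}d\omega\,S(\omega)e^{-i\omega z},\qquad S(\omega)=\frac{J(\omega)}{1-e^{-\beta\omega}},\qquad -\beta\le \mathrm{Im}\,z\le0 . \tag{4}
$$

For $z_1\prec\dots\prec z_n$, we define

$$
Q(z_1,\dots,z_n)=e^{-iH(t-i\beta-z_n)}\,q\,e^{-iH(z_n-z_{n-1})}\,q\cdots q\,e^{-iH(z_1-t)} . \tag{5}
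$$

A *diagram* joins some of these points in pairs, called *lines*, and leaves the others unpaired. The expansion of Eq. (3) is

$$
\rho(t)=\sum_{n=0}^\infty i^n\!\!\int\limits_{z_1\prec\dots\prec z_n}\!\! dz_1\cdots dz_n\;Q(z_1,\dots,z_n)\sum_{\text{diagrams}}\ \prod_{\text{lines }j<k}L(z_k-z_j)\prod_{\text{unpaired }j}f(z_j). \tag{6}
$$

We measure kernels with the norm

$$
\|L\|_\Gamma=\iint_{z'\prec z}|L(z-z')|\,|dz|\,|dz'| . \tag{7}
$$

For Eq. (2), $L$ has only logarithmic singularities and decays exponentially in real time, so $\|L\|_\Gamma\le C(1+t)$. The continuous bath is understood as a limit of finite baths whose kernels converge in this norm. In Appendix B we prove that, for the potentials of Sec. V A, this limit exists and equals Eq. (6).

A hierarchy is specified by three finite expansions,

$$
\begin{aligned}
L(t')&\simeq\sum_\mu c_\mu e^{-\gamma_\mu t'},\\
L(t'-i\beta+i\tau)&\simeq\sum_\mu g_\mu(\tau)e^{-\gamma_\mu t'},\\
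L(-i\tau+i\tau')&\simeq\sum_l u_l(\tau)v_l(\tau'),
\end{aligned}\tag{8}
$$

for $t'>0$ and $0<\tau'<\tau<\beta$. The rates $\gamma_\mu$ are positive, and $g_\mu,u_l,v_l$ are continuous on $[0,\beta]$. Through the identities $L(-t')=L(t')^*$ and $L(-i\beta-z)=L(z)$, these expansions define an approximate kernel $\tilde L$ for all pairs of points on $\Gamma$. We denote its error by $\delta=\|L-\tilde L\|_\Gamma$.

The usual choice employs the Matsubara frequencies $\nu_k=2\pi k/\beta$, which we assume differ from $\gamma$. For $1\le k\le K$ and $|l|\le K$, it is

$$
\begin{gathered}
\gamma_0=\gamma,\qquad c_0=\frac{\zeta\gamma^2}{2}\Big(\cot\frac{\beta\gamma}{2}-i\Big),\qquad \gamma_k=\nu_k,\qquad c_k=\frac{2\zeta\gamma^2\nu_k}{\beta(\nu_k^2-\gamma^2)},\\
g_\mu(\tau)=c_\mu e^{i\gamma_\mu(\beta-\tau)},\qquad u_l=v_l=\sqrt{\bar c_l}\;e_l(\tau),\qquad \bar c_l=\frac{\zeta\gamma^2}{\gamma+\nu_{|l|}} .
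\end{gathered}\tag{9}
$$

Here $e_l$ is the real orthonormal Fourier basis on $[0,\beta]$, with frequency $\nu_{|l|}$.

## III. REAL-TIME QUANTUM HIERARCHICAL FOKKER–PLANCK EQUATIONS

We use the standard coordinate form of the HEOM [4,5]. Let $\mathbf n=(n_\mu)$ be a set of nonnegative integers, $|\mathbf n|$ their sum, and $\mathbf e_\mu$ a unit vector. Then

$$
\begin{aligned}
\partial_t\rho_{\mathbf n}={}&-i[H-fq,\rho_{\mathbf n}]-\sum_\mu n_\mu\gamma_\mu\,\rho_{\mathbf n}+i\sum_\mu[q,\rho_{\mathbf n+\mathbf e_\mu}]\\
&+i\sum_\mu n_\mu\left(c_\mu\,q\rho_{\mathbf n-\mathbf e_\mu}-c_\mu^*\,\rho_{\mathbf n-\mathbf e_\mu}q\right).
\end{aligned}\tag{10}
$$

Let $W_{\mathbf n}(p,q;t)$ be the Wigner transform of $(-1)^{|\mathbf n|}\rho_{\mathbf n}$, and let $\mathcal L_V$ be the quantum Liouvillian for the potential $V$. Equation (10) becomes

$$
\begin{aligned}
\partial_tW_{\mathbf n}={}&-\Big(\mathcal L_V+f\partial_p+\sum_\mu n_\mu\gamma_\mu\Big)W_{\mathbf n}+\sum_\mu\partial_pW_{\mathbf n+\mathbf e_\mu}\\
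&+\sum_\mu n_\mu\left(\mathrm{Re}\,c_\mu\,\partial_p+2\,\mathrm{Im}\,c_\mu\,q\right)W_{\mathbf n-\mathbf e_\mu}.
\end{aligned}\tag{11}
$$

We truncate by setting $W_{\mathbf n}=0$ for $|\mathbf n|>N$.

Reference [8] uses a form in which friction acts through the momentum. For the choice (9), write $\mathbf n=(n,\mathbf j)$, with $n$ the index for $\gamma$, and define

$$
W^{(n)}_{\mathbf j}=\sum_{m=0}^n\binom nm(\zeta\gamma q)^{n-m}\,W_{(m,\mathbf j)} . \tag{12}
$$

This multiplies the generating function $\sum_nW_{(n,\mathbf j)}s^n/n!$ by $e^{s\zeta\gamma q}$. Substitution in the untruncated Eq. (11) removes the counter-term. It also turns the operator acting on the member $n-1$ into $n\gamma\zeta(p+T\partial_p)$, where $T=(\gamma/2)\cot(\beta\gamma/2)$. We thus recover the momentum form of Ref. [8], with Matsubara operators $c_k\partial_p$ and without its Markovian correction for $k>K$.

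The two forms differ once they are truncated. In the momentum form, our cutoff is the terminator

$$
W^{(n)}_{\mathbf j}=-\sum_{m=0}^{n-1}\binom nm(-\zeta\gamma q)^{n-m}\,W^{(m)}_{\mathbf j},\qquad n+|\mathbf j|=N+1 . \tag{13}
$$

The results of Sec. V A therefore apply to the momentum form when it is closed in this way.

## IV. IMAGINARY-TIME QUANTUM HIERARCHICAL FOKKER–PLANCK EQUATIONS

The correlated state requires initial values for all members of Eq. (10). We obtain them from a hierarchy with two sets of indices. The indices $\mathbf m=(m_l)$ count lines that end in imaginary time, and the indices $\mathbf n$ count lines that continue into real time:

$$
\begin{aligned}
\partial_\tau\bar\rho_{\mathbf n,\mathbf m}={}&-H\bar\rho_{\mathbf n,\mathbf m}+q\sum_l\left[u_l(\tau)\bar\rho_{\mathbf n,\mathbf m+\mathbf e_l}+m_lv_l(\tau)\bar\rho_{\mathbf n,\mathbf m-\mathbf e_l}\right]\\
&+q\sum_\mu n_\mu g_\mu(\tau)\bar\rho_{\mathbf n-\mathbf e_\mu,\mathbf m}.
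\end{aligned}\tag{14}
$$

At $\tau=0$, $\bar\rho_{\mathbf 0,\mathbf 0}$ is the identity and the other members vanish. We impose the cutoff and the matching condition

$$
\bar\rho_{\mathbf n,\mathbf m}=0\quad\text{for }|\mathbf n|+|\mathbf m|>N,\qquad\qquad \rho_{\mathbf n}(0)=\bar\rho_{\mathbf n,\mathbf 0}(\beta). \tag{15}
$$

The Wigner form of Eq. (14) follows from the replacements $q\to q+\frac i2\partial_p$ and $p\to p-\frac i2\partial_q$, with the initial value $1/2\pi$.

We keep the one-sided products in Eq. (14), although they make the auxiliary functions complex. Reference [8] replaces them by symmetrized products. That replacement builds the imaginary-time path from both ends at once, so the bath couples to the average of two points of the path. It is therefore a different equation, and we do not analyze it here.

## V. ANALYTICAL RESULTS

### A. Anharmonic potentials: Convergence at all times

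We assume that $V\ge0$ is smooth and that there are constants $c\ge1$ and $0\le a\le b$ such that

$$
|V^{(j)}(q)|\le j!\,(c\Lambda^{-a})^j\,[\Lambda+V(q)],\qquad |q|\le c\Lambda^{b}\Big[1+\frac{V(q)}{\Lambda}\Big],\qquad \eta\equiv\frac{2b}{1+2a}<\frac12, \tag{16}
$$

for all real $q$, all $j\ge1$, and all $\Lambda\ge1$. We set $\theta=1-2\eta>0$. The conditions imply $a\le b\le\eta$. Taking $\Lambda=1+V(q)$ shows that $V$ grows faster than $q^2$, so $Z_*=\mathrm{tr}\,e^{-\beta H/2}$ is finite.

Two classes of potentials satisfy Eq. (16).

(i) *Polynomials of degree $2d\ge4$ with positive leading coefficient.* For $j\le2d$ we have $(1+|q|)^{2d-j}\Lambda^{j/2d}\le(1+|q|)^{2d}+\Lambda$, and also $|q|\le\Lambda^{1/2d}(1+q^{2d}/\Lambda)$. Hence $a=b=1/2d$, and

$$
\eta=\frac1{d+1},\qquad\theta=\frac{d-1}{d+1}.
$$

This class contains the symmetric and asymmetric quartic double wells.

(ii) *Potentials analytic in a strip*, with $|V(q+z)|\le C[1+V(q)]$ for all complex $z$ in a fixed disk about zero, and $V\ge|q|^s/C-C$ for some $s>4$. Cauchy's estimate gives $a=0$, and we may take $b=1/s$ and $\eta=2/s$. Examples are a sextic well with a cosine corrugation or an Eckart barrier, and the double Morse potential.

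The following estimate replaces the boundedness of the coupling operator. We write $\|\cdot\|_1$ for the trace norm.

**Lemma 1.** *Assume Eq. (16). Let $n\ge1$, and let $w_0,\dots,w_n$ be complex numbers with $\mathrm{Re}\,w_j\ge0$ and $\sum_j\mathrm{Re}\,w_j=\beta$. Then*

$$
\left\|e^{-w_nH}q\,e^{-w_{n-1}H}q\cdots q\,e^{-w_0H}\right\|_1\le Z_*\,(B_0n^\eta)^n,\qquad B_0=2c\max\{(16c)^\eta,(8/\beta)^b\}. \tag{17}
$$

The proof is given in Appendix A. The bound does not depend on the real times $\mathrm{Im}\,w_j$.

To state the main result, we define

$$
B=(4e)^\eta B_0,\qquad \kappa=B^2(\|L\|_\Gamma+1),\qquad I_f=2\int_0^t|f|\,dt',\qquad E_\theta(x)=\sum_{r=0}^\infty\frac{x^r}{(r!)^\theta}.
$$

**Theorem 1.** *Assume Eq. (16). Let $\beta,\zeta,\gamma>0$ and $t\ge0$ be arbitrary, and take any expansion (8) with $\delta\le1$. For every depth $N$, Eqs. (10), (14), and (15) have a unique solution in the sense of Appendix B, and*

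$$
\|\rho_{\mathbf 0}(t)-\rho(t)\|_1\le C_t\left[B^2\delta+\frac{\kappa^{N+1}}{[(N+1)!]^{\theta}}\right],\qquad C_t=Z_*\,E_{1-\eta}(BI_f)\,E_\theta(2\kappa). \tag{18}
$$

*Suppose that $j$ additional factors $q$ are applied at fixed real times, from the left or the right, both to the exact total state and to all members of the hierarchy. Then the same bound holds after multiplication by $B^j(j!)^\eta$.*

*Proof.* In Appendix B we show that $\rho_{\mathbf 0}(t)$ is obtained from Eq. (6) by two changes. First, $L$ is replaced by $\tilde L$. Second, diagrams in which more than $N$ lines are open at the same stage are deleted. In particular, every diagram with at most $N$ lines is kept.

Consider the diagrams with $r$ lines and $s$ unpaired points. They contain $n=2r+s+j$ factors $q$. Using $n^n\le e^nn!$ and $n!\le4^n(r!)^2s!\,j!$, we bound their operator part by Lemma 1:

$$
\|Q\|_1\le Z_*B^n\,[(r!)^2s!\,j!]^\eta .
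$$

Summing over pairings and integrating over ordered points is the same as integrating $r$ ordered pairs and $s$ single points independently and dividing by $r!\,s!$. The total absolute scalar weight is therefore $\|L\|_\Gamma^rI_f^s/(r!\,s!)$. These diagrams contribute at most

$$
Z_*B^j(j!)^\eta\;\frac{(B^2\|L\|_\Gamma)^r}{(r!)^{\theta}}\;\frac{(BI_f)^s}{(s!)^{1-\eta}} \tag{19}
$$

in trace norm. The series thus converges absolutely, and the sum over $s$ gives the factor $E_{1-\eta}(BI_f)$.

When $L$ is replaced by $\tilde L$, the change in a product over lines is at most $\prod(|L|+|L-\tilde L|)-\prod|L|$. The difference of the two series is then bounded by Eq. (19) with $\|L\|_\Gamma^r$ replaced by $(\|L\|_\Gamma+\delta)^r-\|L\|_\Gamma^r$. The sum over $r$ is at most

$$
B^2\delta\sum_{r\ge1}\frac{r\kappa^{r-1}}{(r!)^\theta}\le B^2\delta\,E_\theta(2\kappa).
$$

The deleted diagrams have $r>N$, and $B^2\|\tilde L\|_\Gamma\le\kappa$. Their sum over $r$ is at most

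$$
\sum_{r>N}\frac{\kappa^r}{(r!)^\theta}\le\frac{\kappa^{N+1}}{[(N+1)!]^\theta}\,E_\theta(\kappa).
$$

Adding the two contributions gives Eq. (18). ∎

Let $\epsilon$ denote the right-hand side of Eq. (18). At $t=0$, it bounds the error in the equilibrium density operator and in $Z_A$. The normalized states differ by at most $2\epsilon/(Z_A-\epsilon)$ when $\epsilon<Z_A$. The unnormalized Wigner distributions differ by at most $\epsilon/\pi$ at every point of phase space. The last statement of the theorem covers the auto-correlation function and the first- and second-order response functions studied in Ref. [8].

The cutoff counts lines without regard to their labels, so the labels are summed before absolute values are taken. For this reason, Eq. (18) involves neither the number of terms in Eq. (8) nor the sizes of their coefficients. The depth and the number of Matsubara terms may be increased in any order. No positivity of the approximate noise spectrum is needed.

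The condition $\eta<1/2$ separates anharmonic from harmonic confinement. For $U=\omega_0^2q^2/2$, multiplying $L$ by $\lambda$ at fixed $H$ gives $Z_A$ a factor $(\omega_0^2+\zeta\gamma-\lambda\zeta\gamma)^{-1/2}$. The series then has a finite radius of convergence, whereas under Eq. (16) it is entire in $\lambda$.

### B. Size of the hierarchy: Depth and number of bath terms

From $y^r/r!\le e^y$ we obtain $x^r/(r!)^\theta\le2^{-r}\exp[\theta(2x)^{1/\theta}]$. For a bounded force, Eq. (18) therefore implies

$$
\|\rho_{\mathbf 0}(t)-\rho(t)\|_1\le e^{C(1+t)^{1/\theta}}\,(\delta+2^{-N}). \tag{20}
$$

A depth of order $(1+t)^{1/\theta}+\ln(1/\epsilon)$ thus suffices for accuracy $\epsilon$, provided that $\delta$ is small enough.

Appendix C shows that the choice (9) gives $\delta=O((t+\ln K)/K)$. It also constructs, at fixed $t$, an expansion with error $\delta$ and $M=O(\ln^2(1/\delta))$ terms in total.

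**Corollary.** *Fix the potential, the bath, the force, and $t$. Under Eq. (16), trace-norm accuracy $\epsilon$ is attained with at most $\epsilon^{-1/\theta-o(1)}$ hierarchy members as $\epsilon\to0$.*

*Proof.* By Eq. (18), we may take $\delta$ proportional to $\epsilon$ and

$$
N=\left[\theta^{-1}+o(1)\right]\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)} .
$$

The number of members is at most $\binom{N+M}{N}\le[e(1+M/N)]^N$. Since $\ln(1+M/N)\le[1+o(1)]\ln\ln(1/\epsilon)$, the claim follows. ∎

For a quartic potential, this number is $\epsilon^{-3-o(1)}$.

### C. Thermodynamic quantities: Bounds for general confining potentials

In imaginary time, neither smoothness nor anharmonicity is required. We use Eq. (14) with $\mathbf n=\mathbf 0$ and the choice (9). In this subsection we cut off each index separately, $m_l\le N$, and write $Z_{K,N}=\mathrm{tr}\,\bar\rho_{\mathbf 0,\mathbf 0}(\beta)$.

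**Theorem 2.** *Let $U$ be continuous, with $U(q)\ge|q|/C-C$. Then $Z_{K,N}$ is nondecreasing in $K$ and $N$, and it converges to $Z_A$ from below. For $K\ge1$, the limit $Z_K=\lim_{N\to\infty}Z_{K,N}$ satisfies*

$$
0\le\frac1\beta\ln\frac{Z_A}{Z_K}\le\frac1\beta\sum_{k>K}\frac{\zeta\gamma^2}{\nu_k^2(\gamma+\nu_k)}\le\frac{\zeta\gamma^2\beta^2}{16\pi^3K^2}. \tag{21}
$$

*Proof.* Let $\mathcal Dq$ be the Brownian loop measure of duration $\beta$, and let $q_l=\int_0^\beta e_l(\tau)q(\tau)d\tau$. Integrating out the bath [3] gives

$$
Z_A=\int\mathcal Dq\;e^{-\int_0^\beta V(q(\tau))d\tau}\prod_{l}e^{\bar c_lq_l^2/2}. \tag{22}
$$

For a finite bath with $\sum_j\alpha_j^2/\omega_j^2=\zeta\gamma$, the coefficients are $\bar c_l=\sum_j\alpha_j^2/(\omega_j^2+\nu_{|l|}^2)\le\zeta\gamma$. By Parseval's identity, the integrand is at most $e^{-\int U}$, which is integrable. Dominated convergence then gives Eq. (22) for the continuous bath.

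In Eq. (14), the index $m_l$ is acted on by $u_l(\tau)qY$. Here $Y$ is the $(N+1)$-dimensional matrix with $Y_{m,m+1}=1$ and $Y_{m,m-1}=m$, which is similar to a real symmetric matrix. The matrices for different $l$ commute. After they are diagonalized, the Feynman–Kac formula gives $Z_{K,N}$ as Eq. (22) with the product replaced by

$$
\prod_{|l|\le K}\chi_N(\sqrt{\bar c_l}\,q_l),\qquad \chi_N(x)=\sum_{r\ge0}\frac{(Y^{2r})_{00}}{(2r)!}x^{2r}.
$$

The numbers $(Y^{2r})_{00}$ are nonnegative and nondecreasing in $N$, and they equal $(2r-1)!!$ for $r\le N$. Hence $1\le\chi_N(x)\uparrow e^{x^2/2}$, which proves the monotone convergence.

Let $\langle\cdot\rangle$ be the normalized average defined by Eq. (22). Jensen's inequality gives

$$
\ln(Z_A/Z_K)\le\tfrac12\sum_{|l|>K}\bar c_l\langle q_l^2\rangle .
$$

For a finite bath, let $E_i$ and $P_i$ be the total energies and their Boltzmann probabilities. The Thomas–Reiche–Kuhn sum rule states that $\sum_{i,j}(P_i-P_j)(E_j-E_i)|q_{ij}|^2=1$, and every term is nonnegative. For $l\ne0$, therefore,

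$$
\langle q_l^2\rangle=\sum_{i,j}\frac{(P_i-P_j)(E_j-E_i)|q_{ij}|^2}{\nu_{|l|}^2+(E_j-E_i)^2}\le\frac1{\nu_{|l|}^2}.
$$

Fatou's lemma extends this bound to the continuous bath. Summation over $l$ yields Eq. (21). ∎

Every such truncation thus gives an upper bound on the free energy. The Matsubara error is controlled by an expression that is independent of the potential.

### D. Free particle: Divergence of the conventional truncation

We finally consider the high-temperature form of the conventional equations [6,8], in which all Matsubara contributions are omitted. For $U=0$, the functions $P_n(p,t)=\int dq\,W^{(n)}$ obey

$$
\partial_tP_n=-n\gamma P_n+\partial_pP_{n+1}+n\gamma\zeta(p+T\partial_p)P_{n-1},\qquad 0\le n\le N, \tag{23}
$$

with $T>0$. We close them by $P_{N+1}=\lambda\zeta(p+T\partial_p)P_N$. The value $\lambda=0$ gives the simple cutoff, and $\lambda=1$ gives the Markovian terminator.

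We take $P_0(p,0)$ to be a normalized Gaussian with mean zero and variance $T+2\sigma$, and $P_n(p,0)=0$ for $n>0$. The untruncated equations represent a linear Langevin equation with exponential memory, whose solution remains a normalized Gaussian.

**Theorem 3.** *Let $\zeta>e^2\gamma$, $t\ge2/\gamma$, and $\lambda\in\{0,1\}$. Fix a sufficiently large $\sigma$, independent of $N$. Then, for all large $N$, any solution of Eq. (23) with exponentially decaying tails in $p$ satisfies*

$$
\int dp\,|P_0(p,t)|\ge\left(\frac{\zeta}{e^2\gamma}\right)^{N/3}. \tag{24}
$$

*Nevertheless, its moments of order at most $N$ are exact.*

The proof is given in Appendix D. Increasing the depth therefore does not give arbitrary accuracy for every potential. Moreover, agreement of low-order moments in a linear model does not establish convergence of the distribution.

## VI. CONCLUDING REMARKS

We have proved that the real-time and imaginary-time QHFP equations, truncated as in Eqs. (13) and (15), converge for a broad class of anharmonic potentials. The error bound is explicit, includes the initial system–bath correlations, and decreases faster than exponentially with the depth. It extends the rigorous theory of hierarchical methods to an unbounded coupling operator. For these potentials, it establishes the arbitrary accuracy that Ref. [8] inferred from harmonic tests.

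The results have several limits. Theorem 1 is not uniform in time or as the temperature tends to zero, and its constants are too conservative for choosing practical depths. It does not cover harmonic, periodic, dissociative, or discontinuous potentials. We have not analyzed the discretization of phase space. Theorem 3 concerns the high-temperature equations for a free particle, so it does not decide whether the terminator of Ref. [8] converges for the potentials of Eq. (16).

## APPENDIX A: PRODUCTS OF POSITION OPERATORS

The argument is a commutator estimate of the kind used in the theory of analytic vectors [22]. For polynomial potentials, the exponent $1/(d+1)$ is familiar from eigenfunction expansions in Gelfand–Shilov spaces [23]. We use the theorem of Chernoff [24] that, for smooth $V\ge0$, every power of $H$ is essentially self-adjoint on $C_c^\infty(\mathbb R)$.

**Lemma 2.** *Assume Eq. (16). Let $n\ge1$, $\Lambda^{a+1/2}\ge16cn$, and $G=1+H/\Lambda$. For all integers $-n\le s\le n-1$,*

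$$
\|G^s\,q\,G^{-s-1}\|\le2c\Lambda^b . \tag{A1}
$$

*Proof.* We define

$$
y=\frac{p}{\sqrt\Lambda},\qquad x=\frac{q}{c\Lambda^b},\qquad h=c\Lambda^{-a-1/2}\le\frac1{16n},\qquad V_j=\frac{1}{j!}\Big(\frac{\Lambda^a}{c}\Big)^j\frac{d^j}{dq^j}\Big(1+\frac V\Lambda\Big).
$$

Then $G=y^2/2+V_0\ge1$, and Eq. (16) gives $|V_j|\le V_0$ and $|x|\le V_0$. We also have $[y,V_j]=-ih(j+1)V_{j+1}$ and $[y,x]=-ih'$, with $0<h'\le h$. It follows that

$$
\begin{gathered}
[G,y]=ihV_1,\qquad[G,x]=-ih'y,\\
[G,V_j]=-ih(j+1)V_{j+1}\,y-\tfrac12h^2(j+1)(j+2)V_{j+2}.
\end{gathered}\tag{A2}
$$

We claim that, for $\psi\in C_c^\infty$, $j\ge0$, and $0\le s\le n$,

$$
\begin{aligned}
\|G^sy\psi\|,\ \|G^sx\psi\|&\le(\sqrt2+2hs)\,\|G^{s+1}\psi\|,\\
\|G^sV_j\psi\|&\le\sqrt2\,(1-2hs)^{-j-1}\,\|G^{s+1}\psi\| .
\end{aligned}\tag{A3}
$$

Because $hs\le1/16$, the first coefficient is less than $2$. The second is less than $2$ when $j=1$.

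For $s=0$, we have $\|y\psi\|^2\le2\langle\psi,G\psi\rangle\le2\|G\psi\|^2$. In addition,

$$
\|G\psi\|^2=\tfrac14\|y^2\psi\|^2+\|V_0\psi\|^2+\langle y\psi,V_0y\psi\rangle-h^2\langle\psi,V_2\psi\rangle .
$$

Since $\langle\psi,V_2\psi\rangle\le\langle\psi,G\psi\rangle\le\|G\psi\|^2$, we obtain $\|V_0\psi\|\le\sqrt2\|G\psi\|$. The pointwise bounds on $x$ and $V_j$ complete this case.

For the induction, we use

$$
G^{s+1}O\psi=G^sO(G\psi)+G^s[G,O]\psi .
$$

For $O=y$ and $O=x$, Eq. (A2) and the bounds at level $s$ show that the coefficient increases by at most $2h$.

For $O=V_j$, the bound at level $s$ is applied to $G\psi$, $y\psi$, and $\psi$. We then use $\|G^{s+1}y\psi\|\le2\|G^{s+2}\psi\|$, which has just been proved. With $r=1-2hs$, the new coefficient is at most

$$
\sqrt2\,r^{-j-1}\left[1+(j+1)\frac{2h}{r}+\frac{(j+1)(j+2)}{2}\frac{h^2}{r^2}\right]\le\sqrt2\,(r-2h)^{-j-1},
$$

by the binomial series. This proves Eq. (A3).

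Chernoff's theorem extends the bound for $x$ to the domain of $G^{s+1}$, giving Eq. (A1) for $s\ge0$. Taking the adjoint replaces $s$ by $-s-1$ and gives the remaining cases. ∎

Since $n$ is arbitrary, $q$ preserves the set $\mathcal D$ of vectors lying in the domain of every power of $H$. The products below are first defined on $\mathcal D$ and then extended by continuity.

*Proof of Lemma 1.* We choose

$$
\Lambda=\max\{(16cn)^{2/(1+2a)},\,8n/\beta\}.
$$

Because $b\le\eta$, we have $2c\Lambda^b\le B_0n^\eta$.

Let $\tau_j=\mathrm{Re}\,w_j$. The $n+1$ integers $\lfloor2(n+1)\tau_j/\beta\rfloor$ have sum at least $n+1$. We can therefore choose integers $m_j\ge0$ with

$$
\sum_{j=0}^nm_j=n,\qquad m_j\le\frac{2(n+1)\tau_j}{\beta}\le\frac{\Lambda\tau_j}{2}.
$$

We set $s_j=m_0+\dots+m_{j-1}-j$ for $1\le j\le n$, so that $-n\le s_j\le n-1$. The product in Eq. (17) equals $T_nq_nT_{n-1}\cdots q_1T_0$, where

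$$
T_j=G^{m_j}e^{-w_jH},\qquad q_j=G^{s_j}qG^{-s_j-1}.
$$

Indeed, all inserted powers of $G$ cancel.

By Lemma 2, $\|q_j\|\le B_0n^\eta$. Also, $G^{m_j}\le e^{m_jH/\Lambda}\le e^{\tau_jH/2}$. The Schatten norm of $T_j$ with exponent $\beta/\tau_j$ is thus at most $Z_*^{\tau_j/\beta}$. If $\tau_j=0$, then $T_j$ is unitary. Hölder's inequality for Schatten norms now gives Eq. (17). ∎

## APPENDIX B: DERIVATION OF THE EXPANSION AND THE HIERARCHY

### 1. Finite baths

Let $\mathcal N$ be the total number operator of a finite bath, and let $G_B=1+\mathcal N/\Lambda$. The operator $X$ changes $\mathcal N$ by one, and $X(\mathcal N+1)^{-1/2}$ is bounded. Hence $\|G_B^sXG_B^{-s-1}\|\le C\sqrt\Lambda$ for $|s|\le\Lambda$. We take $\Lambda$ to be a large multiple of $n$ and repeat the proof of Lemma 1. This gives the analog of Eq. (17) for $X$ and $H_B$, with bound $(Cn^{1/2})^n$. The constant depends on the finite bath.

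Because $V$ grows faster than $q^2$ and is $H$-bounded, $q(X+f)$ has relative bound zero with respect to $H+H_B$. Thus $H_{tot}(t)$ is self-adjoint on a fixed domain and bounded below. Its propagators along parts of $\Gamma$ are uniformly bounded.

We iterate Duhamel's formula along $\Gamma$, acting on an eigenvector of $H+H_B$. The $n$th remainder contains one exact propagator and a free product with $n$ vertices. Its total imaginary time can be completed to $\beta$ at a fixed cost, by writing the eigenvector $\Psi$ of energy $E$ as $e^{\tau E}e^{-\tau(H+H_B)}\Psi$. The remainder is then at most a constant times

$$
(Cn^{\eta+1/2})^n/n!,
$$

which tends to zero because $\eta<1/2$. The same estimate shows that the series converges in trace norm on the total Hilbert space. Taking the bath trace term by term and applying Wick's theorem gives Eq. (6).

If additional factors $q$ are present, we apply this argument to the successive pieces of $\Gamma$. Each factor can be taken inside the preceding sum, because $q$ is closed and the series containing it also converges.

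### 2. The continuous bath

Finite baths with kernels converging in the norm (7) exist. The function $S$ is square integrable, and $S(\omega)e^{-\omega\tau}\le S(|\omega|)$ for $0\le\tau\le\beta$. By Plancherel's theorem, the contribution of $|\omega|>\Omega$ to Eq. (7) tends to zero as $\Omega\to\infty$ when at least one point is on a horizontal part of $\Gamma$. When both points are on the vertical part, it is at most $2\beta\int_\Omega^\infty d\omega\,J/\omega$.

The remaining frequency integral is approximated uniformly by Riemann sums. A rescaling of the couplings by a factor tending to one enforces $\sum_j\alpha_j^2/\omega_j^2=\zeta\gamma$.

The estimate for a change of kernel in Sec. V A concerns only the series (6). It shows that the reduced operators of any such sequence of finite baths converge to Eq. (6) with the Drude kernel.

### 3. The truncated hierarchy

We read Eqs. (10) and (14) in integrated Duhamel form, between vectors of $\mathcal D$. We require $\bar\rho_{\mathbf n,\mathbf m}(\tau)\psi$ to be locally bounded for each eigenvector $\psi$ of $H$, and $\rho_{\mathbf n}(t)$ to be locally bounded in operator norm. When additional factors $q$ are applied, this requirement is imposed between the insertions.

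There are finitely many equations, with bounded scalar coefficients. We iterate them $n$ times between eigenvectors of $H$, letting the factors $q$ in the remainder act on these vectors. Lemma 1 bounds both the $n$th term and the remainder by a constant times $(Cn^\eta)^n/n!$. The iterated series therefore converges and solves the equations, and it is the only solution. From $\tau=\beta$ onward, Lemma 1 gives convergence in trace norm.

To identify this series, we build each diagram in order of increasing $\tau$, and then in order of increasing real time. A line is *open* after its first point has been reached and before its second has been reached. The factor $i\,dz$ in Eq. (6) gives $+d\tau$ on the vertical part. It gives $+i\,dt'$ for a real-time factor $q$ acting from the left and $-i\,dt'$ for one acting from the right.

The identities below Eq. (8) determine the weights of the lines:

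- A line joining imaginary times $\tau>\tau'$ has weight $L(-i\tau+i\tau')$.
- A line joining $\tau$ to a real time $t'$ has weight $L(t'-i\beta+i\tau)$, on either side.
- A line joining real times separated by $t'>0$ has weight $L(t')$ if its earlier point acts from the left, and $L(t')^*$ otherwise.

We insert Eq. (8), which gives each line a label $\mu$ or $l$. Consider the sum of partial diagrams with $\mathbf n,\mathbf m$ open lines, multiplied by $\prod_\mu n_\mu!\prod_lm_l!$. Opening a line produces the terms with factors $n_\mu$ and $m_l$ in Eqs. (10) and (14). Closing any one of the open lines produces the terms with raised indices. In real time, the open lines supply the damping $\sum_\mu n_\mu\gamma_\mu$.

These sums are exactly the iterated solutions. The cutoff deletes precisely the diagrams that have more than $N$ open lines at some stage. Since this condition does not involve the labels, summing over the labels restores $\tilde L$ on every remaining line.

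## APPENDIX C: EXPANSIONS OF THE DRUDE KERNEL

Evaluating Eq. (4) by residues gives $L(z)=\sum_{\mu\ge0}c_\mu e^{-\gamma_\mu z}$ for $\mathrm{Re}\,z>0$, with the coefficients (9). Since $|c_k|\le C/k$, the terms $k>K$ contribute $O((1+t)/K)$ to Eq. (7).

On the vertical part, the omitted terms form a cosine series with monotone coefficients of order $1/k$. Summation by parts bounds this series by $C/[K\sin(\pi\tau/\beta)]$. Its $L^2$ norm is $O(K^{-1/2})$, so the intervals within $\beta/K$ of the endpoints contribute $O(1/K)$ to its $L^1$ norm. The total $L^1$ norm is $O(K^{-1}\ln K)$. Hence $\delta=O((t+\ln K)/K)$.

To shorten the expansion, we use interpolation on dyadic intervals, a known construction for sums of exponentials [25,26]. Interpolate $e^{-\nu x}$ in $\nu\in[\Omega,2\Omega]$ at $m$ Chebyshev nodes $\gamma_\mu$, with Lagrange polynomials $\ell_\mu$. For all $x\ge0$,

$$
\Big|e^{-\nu x}-\sum_\mu\ell_\mu(\nu)e^{-\gamma_\mu x}\Big|\le2\cdot4^{-m}\,\frac{(\Omega x)^me^{-\Omega x}}{m!}\le2\cdot4^{-m}. \tag{C1}
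$$

We keep the Drude term and the Matsubara terms with $k<2^P$, and divide the latter into $P$ dyadic blocks. Each block is replaced by $m$ terms with

$$
c_\mu^{\rm new}=\sum_kc_k\ell_\mu(\nu_k),\qquad g_\mu(\tau)=\sum_kc_k\ell_\mu(\nu_k)e^{i\nu_k(\beta-\tau)},
$$

where $k$ runs over the block. Since $\sum_{k<2^P}|c_k|=O(P)$, the first two expansions in Eq. (8) have error $O(2^{-P}+P4^{-m})$ at fixed $t$.

For the third expansion, we write

$$
L(-i\tau)=\int_0^\infty d\omega\,S(\omega)\left[e^{-\omega\tau}+e^{-\omega(\beta-\tau)}\right].
$$

Frequencies outside $[2^{-P},2^P]$ contribute $O(2^{-P})$ to the $L^1$ norm. The integral of $S$ over this interval is $O(P)$. Applying Eq. (C1) on its $2P$ dyadic blocks again gives error $O(2^{-P}+P4^{-m})$. Each resulting exponential of $\tau-\tau'$ has the product form $u_l(\tau)v_l(\tau')$.

Taking $P$ and $m$ of order $\ln(1/\delta)$ gives $M=O(\ln^2(1/\delta))$.

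## APPENDIX D: DIVERGENCE FOR A FREE PARTICLE

We consider solutions of Eq. (23) for which $\int dp\,e^{r|p|}|P_n|$ is locally bounded in time for some $r>0$. We define

$$
\phi_n(\xi,t)=(-i\xi)^n\,e^{T\xi^2/2}\int dp\,e^{i\xi p}P_n(p,t).
$$

These functions are analytic near the real axis and satisfy

$$
\partial_t\phi_n=-n\gamma\phi_n+\phi_{n+1}+n\gamma\zeta(n-1-\xi\partial_\xi)\phi_{n-1},\qquad\phi_{N+1}=\lambda\zeta(N-\xi\partial_\xi)\phi_N . \tag{D1}
$$

Initially, $\phi_0=e^{-\sigma\xi^2}$ and the other members vanish.

Let $A(s)$ be the tridiagonal matrix obtained from Eq. (D1) by replacing $-\xi\partial_\xi$ with $s$, and let $\Phi_N(s)=(e^{tA(s)})_{00}$. The Taylor coefficients of different orders in $\xi$ evolve independently, so

$$
\phi_0(\xi,t)=\sum_{j\ge0}\Phi_N(-2j)\,\frac{(-\sigma\xi^2)^j}{j!}. \tag{D2}
$$

For $s=-2j$, the coupling from level $2j$ to level $2j+1$ vanishes. The truncation thus has no effect when $2j\le N$, which proves the statement about moments.

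The function $\Phi_N$ depends on the off-diagonal entries only through their pairwise products. We may therefore replace both entries of the $n$th pair by $[n\gamma\zeta(n-1+s)]^{1/2}$. Bounding the Hermitian part of the resulting matrix gives

$$
|\Phi_N(s)|\le\exp\left[\zeta t\max(0,N+\mathrm{Re}\,s)+2t\sqrt{\gamma\zeta N(N+|s|)}\right]. \tag{D3}
$$

It follows that Eq. (D2) is entire. For $\xi>0$ and any $s_0>0$,

$$
\phi_0(\xi,t)=\frac1{4\pi i}\int_{\mathrm{Re}\,s=s_0}ds\;\Phi_N(s)\,\Gamma(s/2)\,(\sqrt\sigma\,\xi)^{-s}, \tag{D4}
$$

where $\Gamma(\cdot)$ is the gamma function. Indeed, Eq. (D3) allows the contour to be closed to the left, and the residues reproduce Eq. (D2). Mellin inversion at $s=1$ gives

$$
\int_0^\infty d\xi\,\phi_0(\xi,t)=\frac12\sqrt{\frac\pi\sigma}\;\Phi_N(1). \tag{D5}
$$

We next bound $\Phi_N(1)$ from below. The symmetrized matrix $A(1)$ is real. Its off-diagonal entries are $n\sqrt{\gamma\zeta}$, and its diagonal entries are at least $-N\gamma$. All terms in the exponential series of $A(1)+N\gamma$ are therefore nonnegative. Keeping only the path $0\to N\to0$, we obtain

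$$
\Phi_N(1)\ge e^{-N\gamma t}\,\frac{(\gamma\zeta t^2)^N(N!)^2}{(2N)!}\ge\left(\frac{\gamma\zeta t^2e^{-\gamma t}}{4}\right)^N .
$$

At $t=2/\gamma$, the right-hand side is $\varrho^N$, with $\varrho=\zeta/e^2\gamma>1$. By the spectral theorem, $\Phi_N(1)$ is log-convex in $t$, and it equals one at $t=0$. Hence $\Phi_N(1)\ge\varrho^N$ for every $t\ge2/\gamma$.

It remains to show that this large integral is not hidden by the factor $e^{-T\xi^2/2}$. We take $s_0=N\ge2$ in Eq. (D4). Rotating the contour in Euler's integral by $\pm\pi/3$ gives

$$
\left|\Gamma\Big(\frac{N+iy}{2}\Big)\right|\le2^{N/2}\,\Gamma(N/2)\,e^{-\pi|y|/6}.
$$

Equation (D3) gives $|\Phi_N(N+iy)|\le e^{CN+|y|/4}$. Since $\pi/6>1/4$, there is a constant $D$, depending only on $\zeta$, $\gamma$, and $t$, such that

$$
|\phi_0(\xi,t)|\le\left(\frac{D\sqrt{N/\sigma}}{\xi}\right)^N .
$$

Let $R=2D\sqrt{N/\sigma}$. The region $\xi>R$ contributes at most $2^{-N}R$ in absolute value to Eq. (D5). At some point of $[0,R]$, therefore,

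$$
|\phi_0|\ge\frac{\sqrt\pi\,\varrho^N}{4D\sqrt N}-2^{-N}.
$$

The $L^1$ norm of $P_0$ bounds its Fourier transform $e^{-T\xi^2/2}\phi_0$. Thus

$$
\int dp\,|P_0(p,t)|\ge e^{-2TD^2N/\sigma}\left(\frac{\sqrt\pi\,\varrho^N}{4D\sqrt N}-2^{-N}\right).
$$

For $\sigma\ge4TD^2/\ln\varrho$, this exceeds $\varrho^{N/3}$ for all large $N$, which proves Theorem 3. ∎

## REFERENCES

1. R. P. Feynman and F. L. Vernon, Ann. Phys. **24**, 118 (1963).
2. A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).
3. H. Grabert, P. Schramm, and G.-L. Ingold, Phys. Rep. **168**, 115 (1988).
4. Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. **58**, 101 (1989).
5. A. Ishizaki and Y. Tanimura, J. Phys. Soc. Jpn. **74**, 3131 (2005).
6. Y. Tanimura and P. G. Wolynes, Phys. Rev. A **43**, 4131 (1991).
7. Y. Tanimura, J. Chem. Phys. **141**, 044114 (2014).
8. Y. Tanimura, J. Chem. Phys. **142**, 144110 (2015); arXiv:1502.04077.
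9. I. S. Dunn, R. Tempelaar, and D. R. Reichman, J. Chem. Phys. **150**, 184109 (2019).
10. M. Krug and J. Stockburger, Eur. Phys. J. Spec. Top. **232**, 3219 (2023).
11. T. Li, Y. Yan, and Q. Shi, J. Chem. Phys. **156**, 064107 (2022).
12. S. Gatto, S. L. Rudge, B. Hou, E. Rabani, and M. Thoss, arXiv:2609.35484.
13. K. Müller and W. T. Strunz, arXiv:2604.06466.
14. F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017).
15. K. Liu and J. Lu, arXiv:2408.04009.
16. Z. Huang, Y. Zhu, G. Park, and L. Lin, arXiv:2411.08741.
17. M. P. Woods, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. **115**, 130401 (2015).
18. H. Chen and Z. Cai, arXiv:2610.29372.
19. V. Vadimov, arXiv:2604.22568.
20. G. Wang, S. Yang, and Z. Cai, arXiv:2408.01039.
21. H. Maassen and D. Botvich, arXiv:2607.03235.
22. E. Nelson, Ann. Math. **70**, 572 (1959).
23. M. Cappiello, T. Gramchev, S. Pilipović, and L. Rodino, J. Anal. Math. **138**, 857 (2019).
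24. P. R. Chernoff, J. Funct. Anal. **12**, 401 (1973).
25. G. Beylkin and L. Monzón, Appl. Comput. Harmon. Anal. **28**, 131 (2010).
26. J. Kaye, K. Chen, and O. Parcollet, Phys. Rev. B **105**, 235115 (2022).
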